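# A short proof of Sambale's divisibility theorem for the reciprocal conjugation character

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite group $G$, let $e(G)$ be the least positive integer such that $g\mapsto e(G)|G:C_G(g)|$ is a generalized character. Sambale proved that $|Z(G/O_{p'}(G))|$ divides $|G|/e(G)$ for every prime $p$. We prove this by a direct orbit count, without Brauer's induction theorem or the theorems of Frobenius and Knörr used in the original proof. Two supplements treat weakly closed elements and Brauer character tables.

## 1. Introduction

Throughout, $G$ is a finite group, $p$ is a prime, $x^y=y^{-1}xy$, and $x^G$ is the conjugacy class of $x$. Let $e(G)$ be the least positive integer such that $x\mapsto e(G)|x^G|$ is a generalized character of $G$, and put $e'(G)=|G|/e(G)$. The main theorem of [S] is the following.

**Theorem A** (Sambale [S, Theorem 5]). *For every prime $p$, the order of $Z(G/O_{p'}(G))$ divides $e'(G)$.*

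### Previous work

The existence of $e(G)$ is due to Knörr; see [N2, Problem 1.3(c)]. Sambale showed that $|Z(G)|$ divides $e'(G)$ by summing over cosets of the centre [S, Proposition 1].

His proof of Theorem A is the only one I know. It splits a character sum according to the $p'$-parts $x$ of the elements. It then passes to $H=C_G(x)$ and compares $Z(H/O_{p'}(H))$ with $Z(G/O_{p'}(G))$. The remaining sum over $p$-elements is handled with four results:

1. The central case, applied to $H/O_{p'}(H)$.
2. Knörr's theorem that $y\mapsto |N:C_N(y)|$ is a generalized character of any $p$-group acting on a $p'$-group $N$ [N2, Problem 1.13].
3. Brauer's induction theorem, to extend this function to the whole group [S, Lemma 4].
4. Frobenius's theorem that the sum of a generalized character of $H$ over the $p$-elements is divisible by $|H|_p$ [N2, Corollary 7.14].

### What is new

Section 2 proves Theorem A in full using none of these four results. It needs neither the decomposition into $p$-parts and $p'$-parts nor the reduction to centralizers. Beyond the first facts about characters, its only tools are Sylow's theorem and Euler's congruence.

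The new idea is to cut $G$ into pieces of size exactly $z=|Z(G/O_{p'}(G))|$, each of which contributes a multiple of $z$ to the relevant character sum. This extends the coset summation of [S, Proposition 1]. We also invert a character modulo a prime power by Euler's congruence, a familiar device that is used for another purpose in [S, Theorem 7].

The last two sections are not needed for Theorem A. Section 3 shows that the same argument applies to weakly closed elements, without the $Z^*$-theorem. Section 4 gives an elementary proof of the other principal result of [S], on Brauer character tables.

## 2. Proof of Theorem A

Divisibility and congruences are understood in the ring $\mathbf R$ of algebraic integers. We use one elementary observation. If $\psi$ is a character of a finite group and $g$ centralizes a subgroup $A$, then

$$\sum_{x\in gA}\psi(x)\equiv 0 \pmod{|A|}. \tag{1}$$

Indeed, on a module affording $\psi$, the operator $|A|^{-1}\sum_{a\in A}a$ is a projection onto the $A$-fixed vectors and commutes with $g$. So the sum in (1) is $|A|$ times the trace of $g$ on that subspace.

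For a character $\chi$ of $G$, put

$$S(\chi)=\sum_{x\in G}|x^G|\,\chi(x).$$

This algebraic integer is rational, since for $k$ prime to $|G|$ the map $x\mapsto x^k$ permutes $G$ and preserves class sizes. For an integer $r$, the function $x\mapsto r|x^G|$ has inner product $rS(\chi)/|G|$ with $\overline\chi$. The integers $r$ for which this function is a generalized character form the ideal $e(G)\mathbb Z$. Hence a divisor of $|G|$ that divides every $S(\chi)$ also divides $e'(G)$.

Let $N=O_{p'}(G)$. Since $O_{p'}(G/N)=1$, the centre of $G/N$ is a $p$-group. Let $Z$ be a Sylow $p$-subgroup of its preimage in $G$. Then $Z$ maps isomorphically onto $Z(G/N)$. Consequently $Z$ is abelian, and for $a\in Z$ and $y\in G$,

$$a^y\in Z\quad\Longrightarrow\quad a^y=a. \tag{2}$$

We must show that $|Z|$ divides $S(\chi)$.

**Step 1. It suffices to show that, for every $g\in G$ and $A=C_Z(g)$,**

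$$\sum_{x\in gA}|x^G|\,\chi(x)\equiv0\pmod{|A|}. \tag{3}$$

As $Z$ is abelian, $C_Z(ga)=C_Z(g)$ for all $a\in Z$. So the sets $gC_Z(g)$ partition $G$, and $Z$ permutes them by conjugation.

The stabilizer of $gA$ clearly contains $A$. Conversely, if $t\in Z$ stabilizes $gA$, then $(t^{-1})^g\,t=g^{-1}g^t\in A$. Thus $t^g\in Z$, and (2) gives $t\in A$.

The orbit of $gA$ therefore consists of $|Z:A|$ sets, all contributing the same amount to $S(\chi)$. Given (3), each orbit contributes a multiple of $|Z:A||A|=|Z|$.

**Step 2. There is a character $\theta$ of $G$ such that, on $gA$, the values $\theta(x)$ are integers prime to $p$ and $|x^G|\,\theta(x)$ is constant.**

Take $\theta(x)=|C_N(x)|$, the permutation character of $G$ acting on $N$ by conjugation. Its values are prime to $p$, and

$$|x^G|\,\theta(x)=|N|\cdot|G:C_G(x)N|.$$

So it is enough to show that $C_G(g)N=C_G(ga)N$ for $a\in A$. This is a Frattini argument.

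Let $h\in C_G(g)$. Then $a^{-1}a^h\in N\cap C_G(g)=C_N(g)$, so $\langle a\rangle$ and $\langle a^h\rangle$ are Sylow $p$-subgroups of $C_N(g)\langle a\rangle$. Hence $a^{hn}\in\langle a\rangle$ for some $n\in C_N(g)$, and $a^{hn}=a$ by (2). Thus $hn$ centralizes $ga$. This proves $C_G(g)N\le C_G(ga)N$. Replacing $(g,a)$ by $(ga,a^{-1})$ gives the reverse inclusion.

**Step 3. Proof of (3).**

Let $c$ be the constant of Step 2. By Euler's congruence there is $m\ge1$ with $\theta(x)^m\equiv1\pmod{|A|}$ for all $x\in gA$. Applying (1) to the character $\theta^{m-1}\chi$, we obtain

$$\sum_{x\in gA}|x^G|\,\chi(x)\equiv\sum_{x\in gA}|x^G|\,\theta(x)^m\chi(x)=c\sum_{x\in gA}(\theta^{m-1}\chi)(x)\equiv0\pmod{|A|}.$$

This proves Theorem A. ∎

## 3. Weakly closed elements

Let $P$ be a Sylow $p$-subgroup of $G$, and let

$$W=\{a\in P: a^G\cap P=\{a\}\}$$

be its set of weakly closed elements. An element of $P$ that is central modulo $O_{p'}(G)$ lies in $W$, because $P$ embeds in $G/O_{p'}(G)$. The converse is the $Z^*$-theorem. It is due to Glauberman [G] for $p=2$, and its proof for odd $p$ uses the classification of finite simple groups; see [GGLN, Section 3].

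As the remark before [S, Theorem 5] shows, the next statement follows from Theorem A and the $Z^*$-theorem. Our argument gives it directly.

**Theorem B.** *The number $|W|$ divides $e'(G)$.*

*Proof.* We first verify some standard facts about $W$. Every $p$-subgroup is conjugate into $P$, so it contains at most one $G$-conjugate of a given $a\in W$. In particular, $a$ is central in every $p$-subgroup containing it.

Next, for a subset $A\subseteq W$, a subgroup $H\supseteq A$ and $y\in G$,

$$A^y\subseteq H\iff y\in C_G(A)H. \tag{4}$$

The implication from right to left is clear. If $A^y\subseteq H$, choose $h\in H$ such that $A^h$ and $A^y$ lie in a common Sylow $p$-subgroup of $H$. Then $a^h=a^y$ for all $a\in A$, so $yh^{-1}\in C_G(A)$.

To see that $W$ is a subgroup, let $a,b\in W$ and suppose $ab\in P^y$. Since $W\subseteq Z(P)$, the group $H=C_G(ab)$ contains both $A=\{a,b\}$ and $A^y$. By (4), $y\in C_G(A)H=H$. Hence $ab\in W$.

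Thus $W$ is an abelian $p$-subgroup satisfying (2). Steps 1 and 3 apply with $Z=W$, and only Step 2 needs a new proof.

Let $g\in G$, $A=C_W(g)$ and $C=C_G(A)$. Let $\theta$ be the permutation character of $G$ on the right cosets of $C$. For $x\in gA$, put $H=C_G(x)$, which contains $A$. The element $x$ fixes $Cy$ exactly when $A^y\le H$. By (4),

$$\theta(x)=|CH|/|C|=|H:H\cap C|.$$

This is prime to $p$, since a Sylow $p$-subgroup of $H$ containing $A$ lies in $C$. Finally,

$$|x^G|\,\theta(x)=|G:C_C(x)|=|G:C_C(g)|,$$

because $C$ centralizes $A$. This is constant on $gA$, as required. ∎

## 4. Brauer character tables

Answering a question of Navarro, [S, Theorem 18] shows that the $p$-Brauer character table determines $|C_G(x)|_{p'}$ for every $p$-regular element $x$. The case $x=1$ is due to Sambale and the extension to G. R. Robinson. The formula below is implicit in their proof, which uses projective indecomposable characters and consequences of Brauer's induction theorem.

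We need only (1) and three basic facts, for which see [N1, Chapters 1 and 2]. Let $X$ be the $p$-Brauer character table, with rows indexed by $\operatorname{IBr}(G)$.

* **(a)** On $p$-regular elements, an ordinary character is an integral combination of irreducible Brauer characters.
* **(b)** A Brauer character restricts to an ordinary character of any $p'$-subgroup.
* **(c)** The matrix $X$ is square, and it is invertible modulo the maximal ideal of $\mathbf R$ over $p$ used to define Brauer characters. The invertibility is the linear independence of the trace functions of the simple modules.

**Theorem C** (Sambale, Robinson). *Let $x\in G$ be $p$-regular. The least positive integer $d$ such that the row of $dX^{-1}$ belonging to $x$ has entries in $\mathbf R$ is $|C_G(x)|_{p'}$.*

*Proof.* Let $\delta$ be the indicator function of $x^G$ on the $p$-regular elements. The row of $X^{-1}$ belonging to $x$ lists the coefficients of $\delta$ in the basis $\operatorname{IBr}(G)$. So $d$ generates the ideal of integers $r$ with $r\delta\in\mathbf R[\operatorname{IBr}(G)]$.

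Column orthogonality gives $|C_G(x)|\delta=\sum_{\chi\in\operatorname{Irr}(G)}\overline{\chi(x)}\chi$ on $p$-regular elements. By (a), $d$ exists and divides $|C_G(x)|$. Galois automorphisms permute the columns of $X$ through power maps, so $\det(X)^2$ is a rational integer. It is prime to $p$ by (c), and divisible by $d$ by Cramer's rule. Hence $d$ divides $|C_G(x)|_{p'}$.

For the converse we use a count familiar from proofs of Brauer's induction theorem. Let $q\ne p$ be a prime, and write $x=su$, where $s$ is the $q'$-part and $u$ the $q$-part of $x$. Let $Q$ be a Sylow $q$-subgroup of $C=C_G(s)$. By (b), we may apply (1) to $d\delta$ on the $p'$-group $\langle s\rangle\times Q$. It shows that

$$\frac{d\,|x^G\cap sQ|}{|Q|}=\frac{d\,|u^C\cap Q|}{|Q|}=\frac{d\cdot(1_Q)^C(u)}{|C_G(x)|}$$

is an integer. Here the first equality follows from the uniqueness of $q$-parts and $q'$-parts. The second is the formula for an induced character, together with $C_C(u)=C_G(x)$.

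Now $(1_Q)^C(u)$ counts the fixed points of the $q$-element $u$ on a set of size $|C:Q|$, so it is prime to $q$. Therefore $|C_G(x)|_q$ divides $d$ for every prime $q\ne p$. ∎
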